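# Second-order Rényi resolvability at every positive order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu and Tan, and later Yu, found the first-order rate of randomness needed to simulate an i.i.d. output through a discrete memoryless channel under Rényi divergence. We determine the logarithm of the optimal code size up to $o(\sqrt n)$, for all orders $\alpha\in(0,\infty]$ and for total variation. The $\sqrt n$ coefficient is given by a Gaussian deconvolution problem. An extra $\sqrt{n\log n}$ term appears at $\alpha=1$ only. For total variation this answers a question of Watanabe and Hayashi, and the formula they suggested turns out to be false. For a class of channels that includes the binary symmetric channel, and $1<\alpha<\infty$, we determine the logarithm of the code size up to $o(1)$.

## 1. The problem and previous results

Let $W$ be a channel between finite alphabets $\mathcal X,\mathcal Y$, with rows $W_x$. Let $Q$ be a distribution of full support on $\mathcal Y$, and assume that $\Pi=\{P:PW=Q\}$ is nonempty. Let $D$ be either the Rényi divergence $D_\alpha$, $0<\alpha\le\infty$, or total variation (TV). Define

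$$\Delta(n,M)=\min_{\mathbf x_1,\dots,\mathbf x_M\in\mathcal X^n}D\Big(\frac1M\sum_m W^n_{\mathbf x_m}\,\Big\|\,Q^n\Big),\qquad M^*(n,\varepsilon)=\min\{M:\Delta(n,M)\le\varepsilon\}.$$

Here $\varepsilon>0$, and $\varepsilon<1$ for TV. We call $\alpha\ge1$ the *hard case*, and $\alpha<1$ or TV the *soft case*. Put $d(x)=D_\alpha(W_x\|Q)$ in the hard case and $d(x)=D_1(W_x\|Q)$ in the soft case. Let

$$R=\min_{P\in\Pi}\langle P,d\rangle,$$

and let $\Pi^*$ be the set of minimizers. Write $\imath(x,y)=\log(W_x(y)/Q(y))$, and let $\Phi$ be the standard normal distribution function.

The best previous results known to me are as follows.

* **First order.** Extending Han and Verdú [3], Yu and Tan [1, Theorem 2] proved that $R$ is the threshold rate for $\Delta\to0$ when $\alpha\in(0,2]\cup\{\infty\}$. Yu [2] extended this to all orders.
* **Exponents.** Exact exponents for i.i.d. random codes are given in [1,2], and for quantum outputs in [8]. He, Pradhan and Winter [9] give bounds on the soft-covering exponent of optimal codes.
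* **Second order, TV.** Let $U_\varepsilon$ be the minimum (for $\varepsilon<1/2$) or maximum (for $\varepsilon\ge1/2$) of $\operatorname{Var}\imath(X,Y)$ over $\Pi^*$. Assuming positive variances, Watanabe and Hayashi [4] proved
$$\log M^*\le nR+\sqrt{nU_\varepsilon}\,\Phi^{-1}(1-\varepsilon)+o(\sqrt n),\tag{1}$$
with equality when $d$ is constant on $\mathcal X$. They left the general case open and raised the possibility that (1) is always tight. It is tight for noiseless channels [5], and the corresponding formula is exact for i.i.d. random codebooks [6].
* **Second order, relative entropy.** He and Pradhan [7] obtain an achievable term of order $\sqrt{n\log n}$ in a quantum model.

I know of no earlier second-order characterization for optimal codes over noisy channels under Rényi divergence.

## 2. Results

Let $V(P)=\sum_xP(x)\operatorname{Var}_{W_x}\imath(x,\cdot)$. If $\alpha=1$, let $V_*=\min_{\Pi^*}V$, and let $\Pi_0$ be the set of minimizers. In all other cases put $V_*=0$ and $\Pi_0=\Pi^*$. Set

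$$B_n=nR+\sqrt{V_*\,n\log n}.$$

Let $H$ be the space of zero-sum vectors in $\mathbb R^{\mathcal Y}$. Put $\Sigma=\operatorname{diag}Q-QQ^\top$ and $G=N(0,\Sigma)$. With $\min\emptyset=\infty$, define

$$r(q)=\min\{\langle P,d\rangle:PW=q\},\qquad \lambda(b)=\lim_{t\downarrow0}\frac{r(Q+tb)-R}{t}\quad(b\in H).$$

Informally, a codeword with mean output type $Q+b/\sqrt n$ costs at least $nR+\lambda(b)\sqrt n$ nats. A code must reproduce the Gaussian fluctuation $G$ of the output type using codewords it can afford.

Put $j(x,y)=d(x)$ in the hard case and $j=\imath$ in the soft case. Writing $e_y$ for unit vectors, let

$$\Gamma_P=\sum_xP(x)\operatorname{Cov}\big((e_Y,j(x,Y))\mid X=x\big).$$

Given a probability measure $\mu$ on $\Pi_0\times\{\lambda<\infty\}$, draw $(P,b)\sim\mu$ and then $(Z,C)\sim N((b,\lambda(b)),\Gamma_P)$. For finite $\alpha$ and for TV, define

$$\nu_{\mu,L}=\Pr[Z\in\cdot\,,\ C\le L],\qquad F(L)=\inf_\mu D(\nu_{\mu,L}\|G).\tag{2}$$

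The missing mass of a subprobability measure is always placed at an extra point of reference measure zero. So in the hard case, with $\Sigma_P=\operatorname{diag}Q-\sum_xP(x)W_xW_x^\top$,

$$F(L)=\inf_{\mu:\ \lambda(b)\le L\text{ a.s.}}D_\alpha\Big(\int N(b,\Sigma_P)\,d\mu\ \Big\|\ G\Big).$$

For $\alpha=\infty$ we **assume that $\Pi$ contains a distribution $P^+$ of full support**. Let $\mathcal G=\{g\in(0,\infty)^{\mathcal Y}:Wg=1\}$ and $\Omega_g=\operatorname{diag}(Q/g-Q)$. Define

$$F(L)=\inf_{\mu:\ \lambda(b)\le L\text{ a.s.}}\ \sup_{g\in\mathcal G}\ D_\infty\Big(\int N(b,\Sigma_P+\Omega_g)\,d\mu\ \Big\|\ N(0,\Sigma+\Omega_g)\Big).\tag{3}$$

If the rows of $W$ span $\mathbb R^{\mathcal Y}$, then $\mathcal G=\{1\}$ and (3) has the same form as (2). In every case $F$ is nonincreasing.

**Theorem 1.** If $\log M_n=B_n+L\sqrt n+o(\sqrt n)$, then

$$F(L)\le\liminf_n\Delta(n,M_n)\le\limsup_n\Delta(n,M_n)\le F(L-).$$

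The number $L(\varepsilon)=\inf\{L:F(L)\le\varepsilon\}$ is finite, and

$$\log M^*(n,\varepsilon)=nR+\sqrt{V_*\,n\log n}+L(\varepsilon)\sqrt n+o(\sqrt n).\tag{4}$$

Expansion (4) holds for every $\varepsilon$ if $1\le\alpha<\infty$, and for all but at most countably many $\varepsilon$ in the other cases.

**Theorem 2.** Let $v=\min_{P\in\Pi_0}\operatorname{Var}_Pd(X)$.

(a) In the hard case, $L(\varepsilon)\le\sqrt v\,\Phi^{-1}(e^{-\varepsilon})$. If $v>0$, then $L(\varepsilon)=\Theta(\sqrt{\log(1/\varepsilon)})$ as $\varepsilon\downarrow0$.

(b) For TV, suppose that $v>0$ and all entries of $W$ are positive. Then for every $\varepsilon\in(0,1)$,
$$\limsup_n\frac{\log M^*(n,\varepsilon)-nR}{\sqrt n}<\sqrt{U_\varepsilon}\,\Phi^{-1}(1-\varepsilon).$$

(c) Let $1<\alpha<\infty$, let $W$ be a $2\times2$ channel with positive entries, and suppose $v>0$. With $\sigma^2=\operatorname{Var}_Q(W^{-1}d)-v>0$,
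$$F(L)=\min_{\mu\text{ on }(-\infty,L]}D_\alpha\big(\mu*N(0,\sigma^2)\,\|\,N(0,\sigma^2+v)\big).$$
The minimizer is unique, and its support is infinite with no accumulation point. Codes of size $\exp(nR+L\sqrt n+o(\sqrt n))$ with divergence tending to $F(L)$ exist. For any such codes, $\sqrt n(\langle T,d\rangle-R)$ converges in law to the minimizer, where $T$ is the type of a uniformly chosen codeword.

In (c), optimal compositions are therefore not Gaussian, truncated Gaussian or constant, as they are in the ensembles used in [1,2].

**Theorem 3.** Let $1<\alpha<\infty$ and suppose $R=\min_xd(x)$. Suppose also that $\imath(x,\cdot)$ is nonconstant on $\operatorname{supp}W_x$ whenever $d(x)=R$. Then there is $\delta>0$ such that, uniformly for $|\log M-nR|\le\delta n$,

$$e^{(\alpha-1)\Delta(n,M)}-1=(1+o(1))\,(e^{nR}/M)^{\alpha-1}.$$

Hence the optimal decay exponent of $\Delta$ at rate $R'\in(R,R+\delta)$ is $(\alpha-1)(R'-R)$, and for every $\varepsilon>0$,

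$$\log M^*(n,\varepsilon)=nR-\frac{\log(e^{(\alpha-1)\varepsilon}-1)}{\alpha-1}+o(1).$$

The hypotheses hold for a binary symmetric channel with crossover probability in $(0,1/2)$ and uniform $Q$.

## 3. Preliminaries

The letter $K$ denotes constants independent of $n$.

**Linear programming.** The function $r$ is convex and polyhedral. So $\lambda$ is lower semicontinuous and positively homogeneous, and for some $t_0>0$,

$$r(Q+b)\ge R+\lambda(b),\quad\text{with equality if }|b|\le t_0.\tag{5}$$

Duality gives $h\in\mathbb R^{\mathcal Y}$ with $Wh\le d$ and $\langle Q,h\rangle=R$. Then $\lambda(b)\ge\langle h,b\rangle$, and $Wh=d$ on the support of each $P\in\Pi^*$. For a zero-sum vector $u$ carried by such a support, considering $P+tu$ gives

$$\lambda(uW)=\langle u,d\rangle.\tag{6}$$

Hoffman's error bound for linear inequalities [11] gives, for every distribution $T$,

$$\operatorname{dist}(T,\Pi^*)\le K\big(|TW-Q|+(\langle T,d\rangle-R)^+\big).\tag{7}$$

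**Divergences.** We use data processing, and joint lower semicontinuity of $D$ under weak convergence on Polish spaces (see [10] for $D_\alpha$).

In the soft case, $D$ is a decreasing function of the affinity

$$\mathcal A(\nu\|G)=\int\psi(d\nu/dG)\,dG,\qquad \psi(t)=t^\alpha\ \text{ or }\ \psi(t)=\min(t,1).$$

Only the absolutely continuous part of $\nu$ counts. The function $\psi$ is nondecreasing, concave and subadditive. Thus $\mathcal A$ is monotone in $\nu$, and changing the density by $\eta$ in $L^1$ changes $\mathcal A$ by at most $\psi(\eta)$.

**Central limit theorem (CLT).** Let $S$ be a sum of $n$ independent vectors in a fixed dimension, each within $K/\sqrt n$ of its mean. For bounded uniformly continuous $\varphi$, Lindeberg's replacement argument gives

$$\mathbb E\varphi(S)-\mathbb E\varphi\big(N(\mathbb ES,\operatorname{Cov}S)\big)\to0,$$

uniformly over such $S$. Singular covariances are allowed.

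**Notation.** The type of a sequence is $T_{\mathbf x}$ or $T_{\mathbf y}$. Put

$$\ell_{\mathbf x}=\frac{W^n_{\mathbf x}}{Q^n},\quad f_{\mathcal C}=\frac1M\sum_m\ell_{\mathbf x_m},\quad z_n(\mathbf y)=\sqrt n(T_{\mathbf y}-Q),\quad J(\mathbf x,\mathbf y)=\frac1{\sqrt n}\sum_i\big(j(x_i,y_i)-R\big).$$

The law $G_n$ of $z_n$ under $Q^n$ tends to $G$. Let $\xi_P\sim N(0,\operatorname{diag}P-PP^\top)$, and let $\Lambda_P$ be the covariance of $(\xi_PW,\langle\xi_P,d\rangle)$. Then $\Gamma_P+\Lambda_P$ is the covariance of $(e_Y,j(X,Y))$ under $P\times W$.

## 4. The converse

We show that $\liminf D\ge F(L)$ for any codes, along any subsequence, with $\log M\le B_n+L\sqrt n+o(\sqrt n)$. Pass to a subsequence along which $D$ tends to its lower limit, which we may assume finite.

Let $\mathbf X$ be a uniformly chosen codeword, $T$ its type, and $\mathbf Y$ the output. Put

$$b=\sqrt n(TW-Q),\qquad c=\sqrt n(\langle T,d\rangle-R).$$

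By (5), $c\ge\lambda(b)\ge\langle h,b\rangle$. Given $\mathbf X$, the CLT approximates $(z_n(\mathbf Y),J)$ by $N((b,c),\Gamma_T)$.

### 4.1 The hard case

The relative entropy is bounded, and $\Pr[\mathbf Y\in E]\le(D_1+\log2)/\log(1/Q^n(E))$ for every event $E$. So $z_n(\mathbf Y)$ is tight. Since $\mathbb E|z_n(\mathbf Y)-b|^2\le1$, so is $b$. We claim that

$$\Pr[c>L+\delta]\to0\ \text{ for all }\delta>0,\qquad \operatorname{dist}(T,\Pi_0)\to0\ \text{ in probability}.\tag{8}$$

*Orders $\alpha>1$.* For finite $\alpha$, as in [1, Lemma 2],

$$e^{(\alpha-1)D}\ge M^{-\alpha}\sum_m\mathbb E_{Q^n}\ell_{\mathbf x_m}^\alpha=\mathbb E\,e^{(\alpha-1)(nR+c\sqrt n-\log M)}.\tag{9}$$

Markov's inequality gives the first part of (8). For $\alpha=\infty$, use $e^{nR+c\sqrt n}=\max\ell_{\mathbf X}\le Me^D$ instead. The second part follows from (7).

*Order $\alpha=1$.* Since $f_{\mathcal C}\ge\ell_{\mathbf X}/M$ and $t\log t\ge-1/e$,

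$$D\ge\mathbb E\log^+(\ell_{\mathbf X}(\mathbf Y)/M)-1/e.$$

Put $s=\sqrt{V(T)\log n}$. Call a codeword *bad* if $c+s>\sqrt{V_*\log n}+L+3\delta$. Given a bad codeword, the variable $\zeta=(\log\ell_{\mathbf X}(\mathbf Y)-n\langle T,d\rangle)/\sqrt n$ has mean zero and variance $V(T)$. For large $n$,

$$\mathbb E[\log^+(\ell_{\mathbf X}/M)\mid\mathbf X]\ge\sqrt n\,\mathbb E(\zeta+2\delta-s)^+.$$

If $s\le\delta$, this is at least $\delta\sqrt n$ by Jensen's inequality. Otherwise $V(T)>\delta^2/\log n$. The Berry–Esseen error for $\zeta$ is then at most $K/\sqrt{nV(T)}=O(\sqrt{(\log n)/n})$. With $\delta'=\delta/\sqrt{\max_PV(P)}$, the conditional expectation is at least

$$\delta\sqrt n\Pr[\zeta\ge s-\delta]\ge\delta\sqrt n\big(1-\Phi(\sqrt{\log n}-\delta')\big)-K\sqrt{\log n}.$$

This tends to infinity, since the first term has order $e^{\delta'\sqrt{\log n}}/\sqrt{\log n}$. As $D$ is bounded, the fraction of bad codewords tends to zero.

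For a codeword that is not bad and has $|b|\le\sqrt{\log n}$, (7) gives $\operatorname{dist}(T,\Pi^*)=O(\sqrt{(\log n)/n})$. Since $V(\cdot)$ is linear, $s\ge\sqrt{V_*\log n}-o(1)$, and hence $c\le L+4\delta$. Also $c\ge\langle h,b\rangle$ with $b$ tight, so $V(T)\le V_*+o(1)$ in probability. This proves (8).

*Conclusion.* Let $\mu$ be a subsequential weak limit of the law of $(T,b)$. By (8) and lower semicontinuity of $\lambda$, it is carried by $\Pi_0\times\{\lambda\le L\}$. By the CLT, $z_n(\mathbf Y)$ converges in law to $\int N(b,\Sigma_P)\,d\mu$. Data processing and lower semicontinuity finish the proof for finite $\alpha$.

For $\alpha=\infty$ and $g\in\mathcal G$, send the same code through the channel $W^g_x(y)=W_x(y)g(y)$. Its output density relative to $(Qg)^n$ is still $f_{\mathcal C}$. The statistic $\sqrt n(T_{\mathbf y}/g-Q)$ has limit law $\int N(b,\Sigma_P+\Omega_g)\,d\mu$ under this output, and $N(0,\Sigma+\Omega_g)$ under $(Qg)^n$. The same argument, for each $g$, gives the bound (3).

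### 4.2 The soft case

As in [4], discard large likelihood ratios. Let

$$f'=\frac1M\sum_m\ell_{\mathbf x_m}\mathbf 1\{\ell_{\mathbf x_m}\le nM\}.$$

By Markov's inequality and a union bound, $f_{\mathcal C}-f'$ vanishes outside a set of $Q^n$-measure at most $1/n$. Let $\nu_n$ be the image of $f'Q^n$ under $z_n$. Subadditivity and Jensen's inequality give

$$\mathbb E_{Q^n}\psi(f_{\mathcal C})\le\mathcal A(\nu_n\|G_n)+\psi(n)/n.\tag{10}$$

Moreover, $\nu_n\le\Pr[z_n(\mathbf Y)\in\cdot\,,\ J\le L+o(1)]$.

Pass to a subsequence along which $\nu_n\to\nu$ vaguely and the law of $(T,b,c)$ converges vaguely to a subprobability measure $\tilde\mu$. This limit is carried by $\{T\in\Pi^*,\ c\ge\lambda(b)\}$.

Let $\varphi\ge0$ be continuous with compact support. Let $\chi:\mathbb R\to[0,1]$ be continuous, equal to $1$ up to $L+\delta$ and to $0$ beyond $L+2\delta$. The expectation of $\varphi(Z)\chi(C)$ under $N((b,c),\Gamma_T)$ is continuous in $(T,b,c)$. It vanishes at infinity on the closed set $\{c\ge\langle h,b\rangle\}$. Hence

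$$\int\varphi\,d\nu\le\int\mathbb E[\varphi(Z)\chi(C)]\,d\tilde\mu.$$

Let $\delta\downarrow0$. Then lower $c$ to $\lambda(b)$ and complete $\tilde\mu$ to a probability measure $\mu$; both changes can only increase the right side. We obtain $\nu\le\nu_{\mu,L}$.

With the missing mass placed at infinity, vague convergence is weak convergence on the one-point compactification of $H$. Lower semicontinuity therefore gives

$$\limsup\mathcal A(\nu_n\|G_n)\le\mathcal A(\nu\|G)\le\mathcal A(\nu_{\mu,L}\|G).$$

Together with (10), this proves the converse. ∎

## 5. Achievability for finite orders and TV

Fix $L'<L$ and $\mu$ such that $\nu=\nu_{\mu,L'}$ has finite divergence from $G$. We may assume that $b$ is bounded under $\mu$. Indeed, conditioning on larger and larger balls gives measures increasing to $\nu$, multiplied by factors tending to one. Their divergences converge by dominated convergence.

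Put $\delta=(L-L')/4$. Let $\chi:\mathbb R\to[0,1]$ be continuous, equal to $1$ up to $L'+2\delta$ and to $0$ beyond $L-\delta$. For large $n$ we have $\log M\ge B_n+(L-\delta/2)\sqrt n$.

### 5.1 Smoothing the Gaussian model

Take $\rho<1$ close to $1$, with $\rho L'\le L'+\delta$, and put $\tau=\sqrt{1-\rho^2}$. Given $(P,b)$, draw $(Z^\circ,C^\circ)\sim N(0,\Gamma_P+\Lambda_P)$ independently of $(Z,C)$. Define

$$(Z',C')=\rho(Z,C)+\tau(Z^\circ,C^\circ),\qquad \nu'=\mathbb E[\chi(C');\,Z'\in\cdot\,].$$

Given $(P,b)$, the law of $(Z',C')$ is

$$N\big(\rho(b,\lambda(b)),\ \Gamma_P+\tau^2\Lambda_P\big).\tag{11}$$

Since $Z^\circ\sim G$ for every $P$, the map $Z\mapsto Z'$ is the Ornstein–Uhlenbeck kernel $O_\rho$, which preserves $G$. Let

$$\eta=\sup_P\Pr[\tau C^\circ>\delta]\le e^{-\kappa/\tau^2},$$

where $\kappa>0$ does not depend on $\mu$ or $\rho$. If $C\le L'$ and $\tau C^\circ\le\delta$, then $\chi(C')=1$. So $\nu'$ dominates $O_\rho\nu$ minus a measure of mass at most $\eta$. In the soft case, data processing gives

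$$\mathcal A(\nu'\|G)\ge\mathcal A(\nu\|G)-\psi(\eta).\tag{12}$$

In the hard case we also have $\nu'\le O_\rho\nu$, and $\nu'$ has mass $|\nu'|\ge1-\eta$. Gaussian hypercontractivity [12] states that $\|O_\rho f\|_\alpha\le\|f\|_\beta$ for $\beta=1+\rho^2(\alpha-1)$. Therefore

$$D_\alpha(O_\rho\nu\|G)\le\frac{\alpha\rho^2}{\beta}D_\beta(\nu\|G)\le(1-\tau^2/\alpha)D_\alpha(\nu\|G).$$

For $\alpha=1$ this is the entropy decay given by the Gaussian logarithmic Sobolev inequality [12].

For $\alpha>1$, replacing $O_\rho\nu$ by $\nu'/|\nu'|$ adds at most $-\frac{\alpha}{\alpha-1}\log(1-\eta)$. For $\alpha=1$ and $\eta\le1/2$, the mixture inequality gives $(1-\eta)D(\nu'/|\nu'|\,\|G)\le D(O_\rho\nu\|G)+H_2(\eta)$, where $H_2$ is binary entropy. In both cases,

$$D(\nu'/|\nu'|\,\|G)\le(1-\tau^2/\alpha)D(\nu\|G)+K_\alpha\sqrt\eta\,\big(1+D(\nu\|G)\big).\tag{13}$$

### 5.2 Realizing the smoothed model

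Choose $t>0$ with $t|b|\le t_0$ almost surely. Let $P^b$ be the least-norm optimizer for $r(Q+tb)$, and put

$$P_n=P+\frac{\rho}{t\sqrt n}(P^b-P).$$

This is a distribution for $n\ge t^{-2}$. By (5),

$$Q_n:=P_nW=Q+\rho b/\sqrt n,\qquad \langle P_n,d\rangle=R+\rho\lambda(b)/\sqrt n.$$

The density of $\tau\xi_P$ relative to $\xi_P$ is

$$k_P(u)=\tau^{1-|\operatorname{supp}P|}\exp\Big(-\frac{\tau^{-2}-1}{2}\sum_{x\in\operatorname{supp}P}\frac{u(x)^2}{P(x)}\Big).$$

This formula defines a uniformly continuous function on $\mathbb R^{\mathcal X}$, bounded by $\tau^{-|\mathcal X|}$. With $\xi_n=\sqrt n(T_{\mathbf x}-P_n)$, set

$$\omega_n(\mathbf x)=\int P_n^n(\mathbf x)\,k_P(\xi_n)\,d\mu,\qquad f_n(\mathbf y)=\sum_{\mathbf x}\omega_n(\mathbf x)\,\ell_{\mathbf x}(\mathbf y)\,\chi(J(\mathbf x,\mathbf y)).$$

By the CLT and dominated convergence, $|\omega_n|\to1$.

**Lemma.** The sequence $f_n$ is bounded in $L^p(Q^n)$ for every finite $p$. Also $\nu'\ll G$, and the law of $f_n$ under $Q^n$ converges to the law of $d\nu'/dG$ under $G$.

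*Proof.* Let $(\mathbf X,\mathbf Y)$ be i.i.d. $P_n\times W$. By Bayes' rule,

$$f_n(\mathbf y)=\int\frac{Q_n^n(\mathbf y)}{Q^n(\mathbf y)}\,\mathbb E[k_P(\xi_n)\chi(J)\mid\mathbf Y=\mathbf y]\,d\mu.$$

The $L^p$ bound follows from $\mathbb E_{Q^n}(Q_n^n/Q^n)^p=(1+O(1/n))^n$, which holds uniformly in $(P,b)$.

Suppose that $z_n(\mathbf y_n)\to z$. By Taylor expansion, the likelihood ratio converges to a function of $(z,b)$, and it is bounded uniformly in $b$. Given $\mathbf y_n$, the inputs are independent. The pair $(\xi_n,J)$ has conditional mean

$$(0,\rho\lambda(b))+\sum_y\big(z_n(\mathbf y_n)-\rho b\big)(y)\,\mathbb E[(e_X,j(X,y))\mid Y=y]$$

and conditional covariance $\sum_yT_{\mathbf y_n}(y)\operatorname{Cov}((e_X,j(X,y))\mid Y=y)$. Both converge, because $P_n\to P$ and $Q$ has full support. By the CLT and dominated convergence, $f_n(\mathbf y_n)\to f(z)$ for a continuous function $f$. The extended continuous mapping theorem shows that $(z_n,f_n)$ under $Q^n$ converges in law to $(Z,f(Z))$, with $Z\sim G$.

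To identify $f$, let $\varphi$ be bounded and continuous. By uniform integrability,

$$\int\varphi f\,dG=\lim_n\mathbb E_{Q^n}[\varphi(z_n)f_n]=\lim_n\int\mathbb E[\varphi(z_n(\mathbf Y))\,k_P(\xi_n)\,\chi(J)]\,d\mu.$$

By the unconditional CLT, $\xi_n$ and $(z_n(\mathbf Y),J)$ converge jointly to $\xi_P$ and

$$\rho(b,\lambda(b))+(\xi_PW,\langle\xi_P,d\rangle)+N(0,\Gamma_P),$$

where the last term is independent of $\xi_P$. The weight $k_P$ replaces $\xi_P$ by $\tau\xi_P$, which produces the law (11). So the limit equals $\int\varphi\,d\nu'$. ∎

### 5.3 Sampling a code

**Soft case.** Draw the codewords independently from $\omega_n/|\omega_n|$. Then

$$f_{\mathcal C}\ge f':=\frac1M\sum_m\ell_{\mathbf X_m}\chi(J(\mathbf X_m,\cdot)).$$

At each $\mathbf y$, the mean of $f'$ is $f_n/|\omega_n|$. Its variance is at most $e^{-\delta\sqrt n/2}$ times its mean, because $\ell\chi(J)/M\le e^{-\delta\sqrt n/2}$. Thus $\mathbb E\|f'-f_n\|_1\to0$. By the lemma, some codes have affinity at least $\mathcal A(\nu'\|G)-o(1)$.

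**Hard case.** Now $J$ depends only on $\mathbf x$. Draw the codewords independently from $\pi_n\propto\omega_n\chi(J)$. Every codeword satisfies $n\langle T,d\rangle\le nR+(L-\delta)\sqrt n$. By the lemma, the mean output density $\bar f_n=f_n/\mathbb E_{Q^n}f_n$ satisfies

$$D(\bar f_nQ^n\|Q^n)\to D(\nu'/|\nu'|\,\|G).$$

It remains to show that sampling adds at most $o(1)$.

*Orders $1<\alpha<\infty$.* Let $A=\mathbb E\|f_{\mathcal C}\|_\alpha^\alpha\ge1$. By symmetry, $A=\mathbb E\,\mathbb E_{Q^n}[\ell_{\mathbf X_1}f_{\mathcal C}^{\alpha-1}]$. Separate the first codeword from the others using

$$(a+a')^{\alpha-1}\le K_\theta a^{\alpha-1}+(1+\theta)(a')^{\alpha-1}\qquad(\theta>0).$$

Independence and Hölder's inequality give

$$A\le K_\theta e^{-(\alpha-1)\delta\sqrt n/2}+(1+\theta)\|\bar f_n\|_\alpha A^{1-1/\alpha}.$$

Hence $A^{1/\alpha}\le(1+\theta)\|\bar f_n\|_\alpha+o(1)$ for every $\theta>0$, as required.

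*Order $\alpha=1$.* Let $(\mathbf X,\mathbf Y)\sim\pi_n\times W^n$. Jensen's inequality over the other codewords, as in [13], gives

$$\mathbb ED\le\mathbb E\log\big(\bar f_n(\mathbf Y)+\ell_{\mathbf X}(\mathbf Y)/M\big).$$

Use $\bar f_n+\ell/M\le\max(\bar f_n,1/n)(1+n\ell/M)$, and $\log(1+a)\le a^s/s$ for $0<s\le1$. This gives

$$\mathbb ED\le D(\bar f_nQ^n\|Q^n)+\frac1{en}+\frac1s\Big(\frac nM\Big)^s\mathbb E\,\ell_{\mathbf X}(\mathbf Y)^s.$$

Given $\mathbf X$, the last moment equals $\exp(ns\langle T,d\rangle+ns^2V(T)/2+O(ns^3))$. Bound $\langle T,d\rangle$ by the support condition. Average the remaining factor using $\pi_n\le K\int P_n^n\,d\mu$ and $V(P_n)=V_*+O(n^{-1/2})$. The last term is then at most

$$\frac Ks\exp\Big(s\log n-s\sqrt{V_*n\log n}-\tfrac\delta2s\sqrt n+\tfrac12ns^2V_*+O(ns^3+\sqrt n\,s^2)\Big).$$

If $V_*>0$, take $s=\sqrt{(\log n)/(nV_*)}$; the bound is $O(1/\sqrt{\log n})$. If $V_*=0$, take $s=n^{-1/3}$; the bound again tends to zero.

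Finally, let $\rho\uparrow1$ in (12) or (13), and optimize over $\mu$ and $L'<L$. This gives $\limsup\Delta\le F(L-)$. ∎

## 6. Achievability at order ∞

Here every output sequence must be controlled, including atypical ones. Keep $L',\delta,\chi,\rho,\tau,\eta$ as in Section 5. Let $\mu$ be feasible in (3) at $L'$, with objective $\log K_0<\infty$.

**Step 1: the shifts lie in the span of the rows used.** Fix $S\subseteq\mathcal X$ and $a\in\mathbb R^{\mathcal Y}$ with $Wa=0$ on $S$. If $\operatorname{supp}P=S$, then $a^\top\Sigma_Pa=a^\top\Sigma a$. Comparing moment generating functions in (3) at $g=1$ gives

$$\int_{\{\operatorname{supp}P=S\}}e^{t\langle a,b\rangle}\,d\mu\le K_0\qquad\text{for all real }t.$$

So $\langle a,b\rangle=0$ almost everywhere on this event. Apply this to a basis of such vectors $a$, for each $S$. Almost surely, $b=wW$ for a zero-sum vector $w$ carried by $\operatorname{supp}P$; take the least-norm one. By (6), $\lambda(b)=\langle w,d\rangle$.

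Let $k$ be the density of $\rho w+\tau\xi_P$ relative to $\xi_P$:

$$k(u)=\tau^{1-|\operatorname{supp}P|}\exp\sum_{x\in\operatorname{supp}P}\frac{u(x)^2-\tau^{-2}(u(x)-\rho w(x))^2}{2P(x)}.$$

It is a continuous function of the coordinates in $\operatorname{supp}P$, and it vanishes at infinity in those coordinates. Conditioning $\mu$ on an event of probability $p$ raises the objective by at most $-\log p$. So we may assume that $k$ is bounded uniformly in $(P,b)$.

**Step 2: the input distribution.** Put $P_n=(1-n^{-0.6})P+n^{-0.6}P^+\in\Pi$ and $\xi_n=\sqrt n(T_{\mathbf x}-P_n)$. Let $E_n$ be the event that $|T_{\mathbf x}(x)-P_n(x)|\le n^{-0.1}P_n(x)$ for all $x$. Define

$$\omega_n(\mathbf x)=\int P_n^n(\mathbf x)\,k(\xi_n)\,\chi(J)\,\mathbf 1_{E_n}\,d\mu.$$

Since $nP_n(x)\ge n^{0.4}P^+(x)$, Chebyshev's inequality gives $P_n^n(E_n)\to1$. Also $J=\langle\xi_n,d\rangle+o(1)$. Hence $\lim|\omega_n|\ge1-\eta$. The output density of $\omega_n$ is

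$$f_n(\mathbf y)=\int\mathbb E[k(\xi_n)\chi(J)\mathbf 1_{E_n}\mid\mathbf Y=\mathbf y]\,d\mu.$$

**Step 3: $\limsup\max f_n\le K_0$.** Let $\mathbf y_n$ be maximizers. It suffices to consider subsequences along which $g_n=T_{\mathbf y_n}/Q$ converges to some $g\ge0$. Given $\mathbf y_n$, the count of the input letter $x$ is a sum of independent Bernoulli variables, with total mean $nP_n(x)(Wg_n)(x)$.

If $Wg\ne1$, Chebyshev's inequality gives $\Pr[E_n\mid\mathbf y_n]\to0$. So $f_n(\mathbf y_n)\to0$.

If $Wg=1$, put $a_n=\sqrt n(g_n-1)$, so that $\langle Q,a_n\rangle=0$. The conditional mean of $\xi_n$ is the coordinatewise product $P_n\cdot Wa_n$. Its conditional covariance tends to

$$\Xi_P^g=\sum_yQ(y)g(y)\operatorname{Cov}_{P\times W}(e_X\mid Y=y).$$

Drop the factor $\chi\mathbf 1_{E_n}$ and apply the CLT. We may replace $P_n$ by $P$ in the mean, because $P_n/P\to1$ on $\operatorname{supp}P$ and $k$ is continuous and vanishes at infinity there. Dominated convergence gives

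$$f_n(\mathbf y_n)\le\Theta(g,a_n)+o(1),\qquad \Theta(g,a):=\int\mathbb E\,k\big(N(P\cdot Wa,\Xi_P^g)\big)\,d\mu.$$

We show that $\Theta(g,a)\le K_0$ whenever $\langle Q,a\rangle=0$. By continuity along $(1-t)g+t$, we may assume $g\in\mathcal G$.

Let $(\xi_P,Z)$ be centered Gaussian with the covariance of $(e_X,e_Y/g)$ under $P\times W^g$. Then

$$Z=\xi_PW+N(0,\Sigma_P+\Omega_g)\ \sim\ G^g:=N(0,\Sigma+\Omega_g),$$

and $G^g$ has full support on $\{z:\langle z,g\rangle=0\}$. The channels $W$ and $W^g$ have the same posteriors. So, given $Z=Qa/g$, the law of $\xi_P$ is $N(P\cdot Wa,\Xi_P^g)$.

It follows that $\Theta(g,a)$ is the value at $Qa/g$ of a continuous density, relative to $G^g$, of the measure

$$\int\operatorname{Law}\big(\rho b+\tau\xi_PW+N(0,\Sigma_P+\Omega_g)\big)\,d\mu.$$

This measure is the image of $\int N(b,\Sigma_P+\Omega_g)\,d\mu\le K_0G^g$ under the Ornstein–Uhlenbeck kernel that preserves $G^g$. Hence $\Theta(g,a)\le K_0$.

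**Step 4: sampling.** Draw the codewords independently from $\omega_n/|\omega_n|$. For each $\mathbf y$, $f_{\mathcal C}(\mathbf y)$ is a sum of independent variables in $[0,e^{-\delta\sqrt n/2}]$, with total mean at most $K_0/(1-\eta)+o(1)$. As in [1], Bernstein's inequality makes any fixed upward deviation have probability at most $\exp(-e^{\delta\sqrt n/2}/K)$. A union bound over $\mathcal Y^n$ gives

$$\limsup\Delta\le\log K_0-\log(1-\eta).$$

Let $\rho\uparrow1$, and optimize over $\mu$ and $L'<L$. ∎

## 7. The expansion (4) and Theorem 2

**Finiteness of $L(\varepsilon)$.** Fix $P\in\Pi_0$, and let $\mu_0$ be the law of $(P,\xi_PW)$. Under $\mu_0$ we have $Z\sim G$ and, by (6), $\lambda(b)\sim N(0,\operatorname{Var}_Pd)$. In the soft case this shows $F(L)\to0$ as $L\to\infty$. In the hard case, including (3), conditioning $\mu_0$ on $\lambda(b)\le L$ gives

$$F(L)\le-\log\Pr[N(0,\operatorname{Var}_Pd)\le L],\tag{14}$$

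which also tends to zero.

For any $\mu$, the variable $C-\langle h,Z\rangle$ dominates a conditionally centered Gaussian variable of bounded variance. So as $L\to-\infty$, the $\nu_{\mu,L}$-mass of each ball tends to zero uniformly in $\mu$. By data processing, $F(L)\to\infty$, or $F(L)\to1$ for TV. Thus $L(\varepsilon)$ is finite.

**Proof of (4).** Sections 4–6 place every limit point of $(\log M^*-B_n)/\sqrt n$ between $\inf\{L:F(L)\le\varepsilon\}$ and $\inf\{L:F(L)<\varepsilon\}$. These two numbers differ only if $F=\varepsilon$ on an interval. That happens for at most countably many $\varepsilon$.

For $1\le\alpha<\infty$, apply the converse to the codes of Section 5 and use (13). For $L'<L$,

$$F(L)\le(1-\tau^2/\alpha)F(L')+K_\alpha e^{-\kappa/(2\tau^2)}(1+F(L')).$$

Taking $\tau$ small shows that $F(L)<F(L')$ whenever $0<F(L')<\infty$. So no $\varepsilon$ is exceptional. This completes the proof of Theorem 1. ∎

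**Proof of Theorem 2(a).** The upper bound follows from (14).

Suppose $v>0$. Put $s^2=\operatorname{Var}_Qh$ and $\sigma^2=s^2-v$. For $P\in\Pi_0$ we have $h^\top\Sigma_Ph=s^2-\operatorname{Var}_Pd\le\sigma^2$. Choose $\theta>1$ with $(\theta-1)s>\theta\sigma$.

For $L>0$, the event $\{\langle h,z\rangle>\theta L\}$ has $G$-probability $1-\Phi(\theta L/s)$. Under any feasible mixture, $\langle h,b\rangle\le L$, so its probability is at most $\Pr[N(0,\sigma^2)>(\theta-1)L]$. For large $L$ this is less than half the $G$-probability. Pinsker's inequality gives $F(L)\ge e^{-KL^2}$ for large $L$, which is the required lower bound. ∎

**Proof of Theorem 2(b).** Let $P$ attain $U_\varepsilon$, let $\mu_0$ be as above, and put $L_0=\sqrt{U_\varepsilon}\,\Phi^{-1}(1-\varepsilon)$. Since $v>0$, two rows used by $P$ differ. Positivity of $W$ then gives $V(P)>0$ and

$$\operatorname{Var}(C\mid Z)=\mathbb E\operatorname{Var}(\imath(X,Y)\mid Y)>0.$$

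So the density $f_0(z)=\Pr[C\le L_0\mid Z=z]$ of $\nu_{\mu_0,L_0}$ is everywhere less than $1$. Its integral is $1-\varepsilon$.

Let $\mu_1$ be $\mu_0$ conditioned on $\lambda(b)\le0$. The corresponding density satisfies $f_1\le2f_0$. It also satisfies $\int f_1\,dG>1-\varepsilon$, because $C$ is $\lambda(b)$ plus independent $N(0,V(P))$ noise. By dominated convergence,

$$\frac{d}{dt}\Big|_{t=0+}\int\min\big((1-t)f_0+tf_1,\,1\big)\,dG=\int(f_1-f_0)\,dG>0.$$

Hence some mixture of $\mu_0$ and $\mu_1$ has TV error below $\varepsilon$ at $L_0$. Since $C$ has no atoms, the same holds at some $L'<L_0$. Now apply Theorem 1. ∎

**Proof of Theorem 2(c).** Here $W$ is invertible, $\Pi$ consists of one distribution of full support, and $h=W^{-1}d$. The map $z\mapsto\langle h,z\rangle=\lambda(z)$ identifies $H$ with $\mathbb R$ and gives the stated formula. Positivity of $W$ gives $\sigma^2=\mathbb E\operatorname{Var}(h(Y)\mid X)>0$.

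A minimizing sequence is tight, as in Section 4.1, so a minimizer $\mu$ exists by lower semicontinuity. It is unique, because $t^\alpha$ is strictly convex and Gaussian convolution is injective. Compactly supported measures approach the infimum, and translating one changes its divergence continuously. So $F(L-)=F(L)$, and codes attaining $F(L)$ exist. For any such codes, Section 4.1 shows that every limit law of $c=\lambda(b)$ is a minimizer.

For discreteness we adapt Smith's analyticity argument [14]. Let $f$ be the optimal density relative to $G=N(0,\sigma^2+v)$, and put

$$\Psi(u)=\int f^{\alpha-1}\,dN(u,\sigma^2).$$

Each $N(u,\sigma^2)$ has bounded density relative to $G$, so $\Psi$ is finite on $\mathbb R$. It is a Gaussian factor times a two-sided Laplace transform, and is therefore entire.

Perturbing $\mu$ toward $\delta_u$ gives $\Psi(u)\ge\int f^\alpha dG\ge1$ for all $u\le L$. Since $\int\Psi\,d\mu=\int f^\alpha dG$, the function $\Psi$ is constant on $\operatorname{supp}\mu$.

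If the support had an accumulation point, $\Psi$ would be constant everywhere. Uniqueness of Laplace transforms would give $f=1$, and so $\mu=N(0,v)$, which is infeasible. If the support were finite, $f$ would be bounded and vanish at infinity. Then $\Psi(u)\to0$ as $u\to-\infty$, a contradiction. ∎

## 8. Proof of Theorem 3

**Converse.** The function $\phi(t)=t^\alpha-1-\alpha(t-1)$ is nonnegative, and $\phi(t)\ge(1-\alpha n^{1-\alpha})t^\alpha$ for $t\ge n$. For every code, therefore,

$$e^{(\alpha-1)D}-1=\mathbb E_{Q^n}\phi(f_{\mathcal C})\ge(1-o(1))\,M^{-\alpha}\sum_m\mathbb E_{Q^n}\big[\ell_{\mathbf x_m}^\alpha\mathbf 1\{\ell_{\mathbf x_m}\ge nM\}\big].$$

Since $d\ge R$, the $m$-th expectation is at least $e^{(\alpha-1)nR}$ times the probability of $\{\ell_{\mathbf x_m}\ge nM\}$ under the tilted channel $\tilde W_x\propto W_x^\alpha Q^{1-\alpha}$.

The $\tilde W_x$-mean of $\imath(x,\cdot)$ is the derivative at $\alpha$ of the convex function $\beta\mapsto(\beta-1)D_\beta(W_x\|Q)$, which vanishes at $1$. This mean is at least $d(x)$, and it is strictly larger if $\imath(x,\cdot)$ is nonconstant. By hypothesis it exceeds $R$ for every $x$. For small $\delta$, Chebyshev's inequality shows that the tilted probabilities tend to one uniformly. This gives the lower bound.

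**Achievability.** Draw the codewords i.i.d. from $P^n$ with $P\in\Pi^*$, so that $d=R$ on $\operatorname{supp}P$. We use a Rosenthal-type moment recursion that extends [1, Lemma 1]; compare the one-shot bounds of [2]. For fixed $\mathbf y$, put

$$m_\beta=\mathbb Ef_{\mathcal C}(\mathbf y)^\beta,\qquad a_\beta=M^{1-\beta}\,\mathbb E\ell_{\mathbf X}(\mathbf y)^\beta.$$

Then $a_1=1$, and $m_\beta\le1$ for $0\le\beta\le1$. Write $m_\beta=\mathbb E[\ell_{\mathbf X_1}f_{\mathcal C}^{\beta-1}]$ and separate the first codeword. For $1<\beta\le2$, subadditivity gives $m_\beta\le1+a_\beta$. For $\beta>2$, use

$$(s+t)^{\beta-1}\le s^{\beta-1}+t^{\beta-1}+K(s^{\beta-2}t+st^{\beta-2})$$

to obtain

$$m_\beta\le a_\beta+m_{\beta-1}+K(a_{\beta-1}+a_2m_{\beta-2}).$$

Log-convexity of $\beta\mapsto a_\beta$ gives $a_2a_\gamma\le a_{\gamma+1}$ for $\gamma\ge1$. By induction there is a finite set $I\subset(1,\alpha)$, depending only on $\alpha$, such that

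$$m_\alpha\le1+a_\alpha+K\sum_{\gamma\in I}a_\gamma.$$

Now average over $\mathbf y\sim Q^n$. We have $\mathbb E_{Q^n}a_\alpha=(e^{nR}/M)^{\alpha-1}\ge e^{-(\alpha-1)\delta n}$. For $\gamma\in I$,

$$\mathbb E_{Q^n}a_\gamma\le(e^{nR_\gamma}/M)^{\gamma-1},\qquad R_\gamma:=\max_{x\in\operatorname{supp}P}D_\gamma(W_x\|Q)<R.$$

For small $\delta$, these terms are exponentially smaller than $\mathbb E_{Q^n}a_\alpha$. This proves the asymptotic formula, and the exponent follows from it.

Finally, (9) gives $\Delta\ge nR-\log M$, which rules out $M<e^{n(R-\delta)}$ at any fixed $\varepsilon$. Solving the asymptotic formula for $M$ gives the expansion of $\log M^*$. Rounding to an integer is negligible because $R>0$. ∎

## References

1. L. Yu and V. Y. F. Tan, Rényi resolvability and its applications to the wiretap channel, *IEEE Trans. Inf. Theory* 65 (2019); arXiv:1707.00810.
2. L. Yu, Rényi resolvability, noise stability, and anti-contractivity, arXiv:2402.07660.
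3. T. S. Han and S. Verdú, Approximation theory of output statistics, *IEEE Trans. Inf. Theory* 39 (1993).
4. S. Watanabe and M. Hayashi, Strong converse and second-order asymptotics of channel resolvability, ISIT 2014; arXiv:1404.5507.
5. R. Nomura and T. S. Han, Second-order resolvability, intrinsic randomness, and fixed-length source coding for mixed sources: information spectrum approach, arXiv:1106.1879.
6. Y.-C. Shen, L. Gao and H.-C. Cheng, Optimal second-order rates for quantum soft covering and privacy amplification, *IEEE Trans. Inf. Theory* (2024).
7. X. He and S. S. Pradhan, Quantum soft covering with relative entropy criterion, arXiv:2402.11112.
8. S.-B. Li, H. Qiu and X. Zhang, Reliability functions of quantum soft covering and privacy amplification via a mixed-order Rényi divergence, arXiv:2607.27015.
9. X. He, S. S. Pradhan and A. Winter, On the strong converse exponent and error exponent of the classical soft covering, arXiv:2409.18307.
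10. T. van Erven and P. Harremoës, Rényi divergence and Kullback–Leibler divergence, *IEEE Trans. Inf. Theory* 60 (2014).
11. A. J. Hoffman, On approximate solutions of systems of linear inequalities, *J. Res. Nat. Bur. Standards* 49 (1952).
12. L. Gross, Logarithmic Sobolev inequalities, *Amer. J. Math.* 97 (1975). The hypercontractive inequality is due to E. Nelson.
13. J. Hou and G. Kramer, Informational divergence approximations to product distributions, Canadian Workshop on Information Theory, 2013.
14. J. G. Smith, The information capacity of amplitude- and variance-constrained scalar Gaussian channels, *Information and Control* 18 (1971).
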